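\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\IB}{IB}
\DeclareMathOperator{\tp}{top}

\title{Belga B-trees without Rebalancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Iacono, Koumoutsos and Langerman proved that an online B-tree can serve every sufficiently long search sequence within a factor $O(\log\log N)$ of the best offline B-tree, as long as $B=\log^{O(1)}N$. Their proof simulates B-trees by trees of red-black trees, invokes Wilber's lower bound for binary search trees, and maintains preferred paths by splitting and concatenating balanced B-trees. We give a short, self-contained proof that needs none of these tools. The lower bound is a halving argument applied directly to the offline B-tree. For the upper bound, every preferred path is stored in a tree of one fixed shape, so there is no balance condition to restore.
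\end{abstract}

\section{Introduction}\label{s:intro}

A search tree that changes its shape can serve many sequences much faster than its worst-case bound suggests. Competitive analysis measures how well it does so, by comparing it with the best tree that knows the sequence in advance. For binary search trees (BSTs) on $N$ keys, Sleator and Tarjan~\cite{ST85} conjectured that a constant ratio is achievable. The best ratio known is $O(\log\log N)$. It was first obtained by Tango trees~\cite{DHIP07}, whose cost is charged to a lower bound of Wilber~\cite{Wil89}. Recent preprints prove the same ratio for the greedy algorithm~\cite{Lew26}, and nearly the same for splay trees~\cite{CHH26}.

\paragraph{Dynamic B-trees.}
In external memory one pays for blocks rather than keys, and the natural search tree has up to $B-1$ keys per node. Self-adjusting trees of this kind were studied by Sherk~\cite{She95}, and by Bose, Dou\"ieb and Langerman~\cite{BDL08}, who obtained a constant ratio when all leaves must stay at the same depth. Demaine, Iacono, Koumoutsos and Langerman~\cite{DIKL} defined the unrestricted \emph{B-tree model}, and showed that their \emph{Belga B-tree} is $O(\log\log N)$-competitive in it for $B=\log^{O(1)}N$. This is still the best result for the model (see~\cite{IP26}), and we know of no other proof of it. It does not follow from the results on BSTs, because a B-tree can beat every BST by a factor of order $\log B$.

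\paragraph{Our Contribution.}
We give a simpler proof of that theorem. Write $\OPT(X)$ for the least cost of serving a sequence $X$ offline in the B-tree model.

\begin{theorem}\label{thm:main}
For every $B\ge2$ there is a deterministic online algorithm in the B-tree model that serves every search sequence $X$ at cost
\[
O\bigl((\log B+\log\log N)\,(\OPT(X)+N)\bigr).
\]
In particular, for $B=\log^{O(1)}N$ it is $O(\log\log N)$-competitive on sequences of length $\Omega(N)$.
\end{theorem}

We keep the plan of~\cite{DHIP07,DIKL}, which is to count changes of preferred child in a fixed reference tree. One offline operation pays for $O(\log B)$ changes, and one change costs the online algorithm $O(1+\log_B\log N)$. Both statements get new proofs.

For the first, \cite{DIKL} implements each B-tree operation on red-black trees and then cites Wilber's bound. We read a choice of children off the offline B-tree by majority vote, and show that one operation affects $O(\log B)$ of the choices (\S\ref{s:lb}). For the second, \cite{DIKL} stores each preferred path in a balanced B-tree, augmented with depth information, which is cut and merged by means of splits and concatenations. We give each depth a fixed position in a fixed tree. A change of preferred child then leaves intact everything off four short paths (\S\ref{s:ds}). We use no outside result. The general simulation theorem of~\cite{DIKL} and its results on static trees are not needed, and we do not reprove them.

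\paragraph{Sources of the ideas.}
Following the highest node of an interval of keys is standard in BST lower bounds~\cite{Wil89,DHIP07,DSW05}, and the halving argument for light children comes from~\cite{ST83}. The closest precedent we know for our data structure is the BST algorithm of Chalermsook, Chuzhoy and Saranurak~\cite{CCS20}. It works in the geometric view of BSTs, and it also replaces balanced trees by a fixed recursive decomposition. Transforming one tree into another through a chain goes back to Culik and Wood~\cite{CW82}.

\section{The B-tree model of computation}\label{s:model}

We use the model of~\cite{DIKL}. The keys are $1,\dots,N$, where we may assume $N\ge6$. Logarithms are binary unless a base is shown. A node $u$ holds $|u|$ keys, $1\le|u|\le B-1$, interleaved in search order with $|u|+1$ child pointers, which may be null. It is \emph{full} if $|u|=B-1$. No balance is required, and each node may carry $O(B\log N)$ extra bits.

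Let $X=x_1,\dots,x_m$ be the search sequence. The $i$th search places a pointer on the root at unit cost, so $\OPT(X)\ge m$. At some moment of the search the pointer must be at the node holding $x_i$. Moving the pointer along an edge costs one unit, and so does each of the following operations at the pointer.

\begin{description}
\item[Rotation.] In the sorted list of the keys of a node and its parent, those of the node form a run. A rotation moves the ends of this run, \emph{promoting} keys to the parent or \emph{demoting} keys from it. Both nodes must keep a legal size. Subtrees are reattached in search order.
\item[Split.] A node whose parent is not full promotes a key other than its first and last, and falls into two siblings at that key. If the node is the root, it first receives a new parent.
\item[Join.] Two adjacent siblings with at most $B-2$ keys in total become one node, which also takes the key that separated them. A parent left without keys is removed.
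\end{description}

The offline algorithm may start from any tree. As in~\cite{DIKL}, we do not charge for setting up the online algorithm's initial tree, since that cost is independent of $X$.

A \emph{patch} is a connected set of nodes. To \emph{replace} a patch is to substitute another B-tree on the same keys for it. The rest of the tree is kept, and the subtrees that hung from the old patch hang from the new one in the same order.

\begin{observation}\label{obs:local}
A rotation, split or join replaces a patch of at most three nodes by a patch of at most three nodes. The sorted list of their keys can be cut into at most five runs, each lying within one node before the operation and within one node after it.
\end{observation}

For a rotation, cut at both ends of the child's old run and of its new run. For a split or join, cut at both ends of each of the two siblings.

\section{Lower bound: counting flips directly in a B-tree}\label{s:lb}

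\paragraph{Notation.}
A \emph{reference tree} is a fixed binary tree whose leaves, from left to right, partition the keys into nonempty intervals. Every internal vertex has two children. We speak of \emph{vertices} of the reference tree and \emph{nodes} of a B-tree. Let $K_v$ be the interval of keys below the vertex $v$.

Each internal vertex \emph{prefers} one of its children, initially an arbitrary one. A \emph{flip} changes the preference of one vertex. For each search $x_i$ in turn, flip those vertices on the path to the leaf of $x_i$ whose preferred child is off this path. The total number of flips is the \emph{interleave bound} $\IB(X)$.

\begin{theorem}\label{thm:lb}
For every reference tree and every $X$, we have $\IB(X)\le N+O(\log B)\cdot\OPT(X)$.
\end{theorem}

\paragraph{Heavy children.}
Consider any B-tree and an internal vertex $v$. If two nodes hold keys of the interval $K_v$, then so does their lowest common ancestor. Hence one of the nodes holding keys of $K_v$ is an ancestor of all the others. Call it $\tp(v)$.

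Each key of $K_v$ stored in $\tp(v)$ votes for the child of $v$ below which it lies. The child with more votes is \emph{heavy}, with ties going to the left, and the other child is \emph{light}. We say that $v$ \emph{misses} the keys below its light child.

\begin{lemma}\label{lem:miss}
For every key $x$ and node $w$, at most $1+\log B$ vertices $v$ with $\tp(v)=w$ miss $x$.
\end{lemma}

\begin{proof}
These vertices lie on the path to the leaf of $x$. If $v$ and $v'$ are two of them and $v'$ is lower, then $v'$ is in the subtree of the light child of $v$. So $w$ holds at most half as many keys of $K_{v'}$ as of $K_v$. All these counts are between $1$ and $B-1$.
\end{proof}

\begin{lemma}\label{lem:op}
A rotation, split or join changes the heavy child of $O(\log B)$ vertices.
\end{lemma}

\begin{proof}
Let the operation replace the patch $S$ by $S'$, let $Z$ be their set of keys, and take the runs of Observation~\ref{obs:local}. Suppose that the heavy child of $v$ changes. A node outside the patch keeps its keys and the set of keys in its subtree. If such a node were $\tp(v)$ before or after the operation, it would therefore be $\tp(v)$ at both times, with the same votes. So $\tp(v)$ is in $S$ before and in $S'$ after.

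If $K_v\cap Z$ lay within one run, the voters would be exactly $K_v\cap Z$ at both times. So $K_v$ meets two runs, and hence contains the last key $x$ of one of the first four runs. Since its heavy child changes, $v$ misses $x$ either before or after the operation. There are at most four choices of $x$ and six choices of a node in $S$ or $S'$. By Lemma~\ref{lem:miss}, there are at most $24(1+\log B)$ such vertices $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run an optimal offline algorithm, and let $c_i$ be the cost of its $i$th search. Make the $f_i$ flips for $x_i$ at a moment of that search when the pointer is at the node holding $x_i$. Let $\Phi$ be the number of vertices whose preferred child is currently light, so that $0\le\Phi\le N$. By Lemma~\ref{lem:op}, the operations of the $i$th search increase $\Phi$ by $O(c_i\log B)$.

Let $g_i$ vertices miss $x_i$ at the moment of the flips. For each such vertex $v$, the node $\tp(v)$ is on the path from the root to the pointer. This path has $O(c_i)$ nodes, since each operation changes the depth of the pointer by $O(1)$. Lemma~\ref{lem:miss} gives $g_i=O(c_i\log B)$.

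A flip raises $\Phi$ by one if the vertex misses $x_i$, and lowers it by one otherwise. So the flips change $\Phi$ by at most $2g_i-f_i$. Over the whole $i$th search, $\Phi$ thus changes by at most $O(c_i\log B)-f_i$. Summing over $i$ proves the theorem.
\end{proof}

\section{Belga B-trees with auxiliary trees of fixed shape}\label{s:ds}

We define a B-tree $T$ as a function of the current preferences. We then show that a flip alters only a small patch of $T$, and that a patch can be replaced in linear time.

Group the keys into $n=\lceil N/2\rceil$ \emph{pairs} $\{2i-1,2i\}$, the last of which may be a single key. (Pairing serves only to keep nodes large enough to be split.) Take a reference tree $P$ of height $h=\lceil\log n\rceil$ whose leaves are the pairs, numbered $1,\dots,n$. The edges to preferred children divide $P$ into \emph{preferred paths}, each ending in a leaf. The one that contains the root is the \emph{root path}. Put
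\[
b=\max\{3,\lfloor B/2\rfloor\},\qquad k=\lceil\log_b h\rceil .
\]
Since $b\ge\sqrt B$, we have $k+1=O(1+\log_B\log N)$.

\paragraph{Auxiliary trees.}
The \emph{template} is the complete $b$-ary tree of height $k$. Its leaves, called \emph{slots}, are numbered $0,\dots,b^k-1$ from left to right. The auxiliary tree $A(p)$ of a preferred path $p$ has a root with three children, in this order:
\begin{center}
a copy of the template,\qquad the leaf that ends $p$,\qquad a mirrored copy of the template.
\end{center}
Let $v$ be an internal vertex on $p$, of depth $j$ in $P$. Its non-preferred child starts a preferred path $q$. Hang $A(q)$ from slot $j$ of $A(p)$, in the left copy if that child is a left child and in the right copy otherwise. All other slots stay empty.

This links the auxiliary trees into one tree $U$. In $P$, the subtrees to the left of a path appear by increasing depth, and those to its right by decreasing depth. So, by induction, the leaves of $P$ appear in $U$ in the order $1,\dots,n$. We obtain $T$ from $U$ as follows.
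\begin{enumerate}[(i)]
\item Delete every vertex that has no leaf of $P$ in its subtree. Then splice out every vertex left with only one child.
\item Turn the leaves of $P$ into null pointers and the other vertices into nodes. Between two consecutive children store the pair $i$, where $i$ is the last leaf in the subtree of the left one. Put a null pointer between the two keys of the pair.
\item Store the remaining pair $n$ in a \emph{permanent root}. Its first child is the node made from the root of $U$, which we call the \emph{head}.
\end{enumerate}
An in-order traversal reads leaf $1$, pair $1$, leaf $2$, pair $2$, and so on, so $T$ is a search tree. Every node below the permanent root has between $2$ and $2(b-1)$ keys, which is at most $B-2$ when $B\ge6$. When $B\le5$ every node has at most four keys, and we store it as a chain of one-key nodes. This affects only constant factors.

\paragraph{Our Algorithm.}
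To search for a key in the pair $x$, let $y$ be the leaf that ends the root path. While $y\ne x$, flip the lowest common ancestor of $x$ and $y$ in $P$, and update $T$ and $y$. Each round flips the highest vertex that still leads away from $x$, so these are exactly the flips counted by $\IB(X)$.

Once $y=x$, the leaf $x$ is a child of the head. The pair $x$ is then stored in the head, or in the permanent root if $x=n$, and we reach it in $O(1)$ steps.

\paragraph{Bounding the cost.}
The update rests on two lemmas. The second is proved after the main theorem.

\begin{lemma}\label{lem:flip}
Flipping a vertex of the root path replaces a patch of $O(k+1)$ nodes of $T$, hanging from the permanent root, by another patch of $O(k+1)$ nodes.
\end{lemma}

\begin{proof}
Let the flipped vertex $v$ have depth $j$ on the root path $p$, and let $q$ start at its non-preferred child. Say $p$ ends in $y$ and $q$ ends in $z$. The flip creates two paths. The path $p'$ follows $p$ down to $v$ and continues along $q$, and $q'$ is the part of $p$ below $v$. No other preferred path changes.

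In each of $A(p)$ and $A(q)$, mark the two paths from the root to the slots numbered $j$. Since $A(q)$ hangs from a marked slot of $A(p)$, the $4k+6$ marked vertices form a connected set containing the root of $U$. After the flip, mark $A(p')$ and $A(q')$ in the same way.

The subtrees hanging from the marked set are the leaves $y$ and $z$, and \emph{branches}. A branch is a subtree of a copy of the template, together with everything attached to its slots. Its slots are either all smaller than $j$ or all larger than $j$.

Branches with smaller slots are the same in $A(p)$ and $A(p')$, and have only empty slots in $A(q)$ and $A(q')$. Branches with larger slots are the same in $A(p)$ and $A(q')$, and the same in $A(q)$ and $A(p')$. For example, if $q$ starts at the left child of $v$, the flip is
\[
\bigl\langle\, L\ \ \langle L_z\ z\ R_z\rangle\ \ L_y\ y\ R_y\ \ R\,\bigr\rangle
\quad\longrightarrow\quad
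\bigl\langle\, L\ \ L_z\ z\ R_z\ \ \langle L_y\ y\ R_y\rangle\ \ R\,\bigr\rangle ,
\]
where brackets enclose auxiliary trees and capital letters are lists of branches.

So the same subtrees hang from both marked sets. What steps (i) and (ii) make of a subtree depends on that subtree alone. Hence $T$ changes only in the nodes made from marked vertices, and these form a patch containing the head.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $S$ be a patch in a B-tree and $S'$ a patch on the same keys, each with at most $s$ nodes. Suppose that either
\begin{enumerate}[(a)]
\item every node of $S$ and $S'$ has one key, or
\item every node of $S$ and $S'$ has between $2$ and $B-2$ keys, and $S$ hangs from a non-full node.
\end{enumerate}
Then $S$ can be replaced by $S'$ at cost $O(s)$, starting and ending at the top of the patch.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
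The patches of Lemma~\ref{lem:flip} satisfy (a) when $B\le5$ and (b) when $B\ge6$. So each flip costs $O(k+1)$. By Theorem~\ref{thm:lb}, the total cost is
\[
O\bigl(m+(k+1)\IB(X)\bigr)
=O\Bigl(m+\Bigl(1+\frac{\log\log N}{\log B}\Bigr)\bigl(N+\log B\cdot\OPT(X)\bigr)\Bigr).
\]
Both claims follow, since $\OPT(X)\ge m$.

The algorithm needs only $O(\log N)$ extra bits per node to find these patches. For each preferred path that is not a single leaf, the root of its auxiliary tree survives step (i). Label that node with the leaf ending the path. In the notation of Lemma~\ref{lem:flip}, the label of the head is $y$, which together with $x$ determines $v$. The leaf $z$ is either the non-preferred child of $v$ itself, or the next label on the way to the leaf $x$, found $O(k+1)$ steps below the head. The leaves $y$ and $z$ determine $p,q,p',q'$, and hence both patches and their keys. Only the labels $y$ and $z$ lie in the patch, and we rewrite them after the replacement.
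\end{proof}

\paragraph{Replacing a patch in linear time.}
It remains to carry out a replacement with the operations of the model.

\begin{proof}[Proof of Lemma~\ref{lem:patch}]
We bring $S$, at cost $O(s)$, to a form that depends only on its keys, using operations that can be undone. Then we run the same procedure for $S'$ backwards.

\emph{Step 1: make a chain.} The \emph{spine} starts at the top of the patch and follows last children while they are in the patch. Walk down the spine. As long as the current node $u$ has a child $w$ in the patch that is not its last child, do the following rotation. Demote all $t$ keys of $u$ that lie to the right of $w$, and promote the first $\min\{t,|w|\}$ keys of $w$.

Now $w$ is the last child of $u$, and the former last child of $u$ is the last child of $w$. So the spine has gained a node. If $t\le|w|$, the sizes of the two nodes are unchanged. Otherwise they become $|u|-t+|w|$ and $t$, which both lie between the old sizes. Thus the bounds in (a) or (b) are preserved. After fewer than $s$ rotations the whole patch is on the spine. In case (a) this is the desired form.

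\emph{Step 2: pack the chain.} In case (b), walk down the chain again. Let $u$ be the current node and $w$ the next one, which still has at least two keys. If $|u|+|w|>B-2$, promote the first $B-2-|u|$ keys of $w$ and move on to $w$. Otherwise merge $w$ into $u$ in three operations:
\begin{itemize}
\item promote all keys of $w$ but the last, so that $u$ has at least two keys;
\item promote the last key of $u$ to the parent of $u$, which makes $w$ the next sibling of $u$;
\item join $u$ and $w$, which takes that key back.
\end{itemize}
The parent has room for the key, since it either has $B-2$ keys or is the non-full node above the patch. For the same reason, a split undoes the join. Each round passes or removes a node, so there are fewer than $s$ rounds. In the end every node of the chain but the last has exactly $B-2$ keys, and the last has at most $B-2$. This form depends only on the keys.
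\end{proof}

\paragraph{A remark on the initial tree.}
In~\cite{DIKL} it is taken for granted that the set-up can be done from any given tree. Here is a justification for our structure. Step 1 turns any tree into a chain, along which rotations can redistribute the keys freely. So all trees with the same number $c$ of nodes can be reached from one another, which settles $B=2$.

For $B\ge4$ and $c\le N-2$, we can give the root at least three keys and split it, which links $c$ with $c+2$. Splitting the second node of a chain with sizes $1,3,2,1,\dots,1$ links $N-3$ with $N-2$. So every tree is reachable. For $B=3$ no operation changes $c$. There we run the algorithm for $B=2$, treating each node of the chain as a single key; Theorem~\ref{thm:lb} covers the resulting reference tree.

\section{Open Problems}\label{s:open}

The question of~\cite{DIKL} about $B=\log^{\omega(1)}N$ remains open. Theorem~\ref{thm:lb} holds in that range, but our algorithm spends at least one operation on every flip. To reach the ratio $O(\log\log N)$ by this route, one operation would have to handle $\Omega(\log B/\log\log N)$ flips on average.

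\end{document}
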